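\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\FG}{{\mathbf G}}
\newcommand{\FP}{{\mathbf P}}
\newcommand{\FW}{{\mathbf W}}
\newcommand{\Fn}{{\mathbf n}}
\newcommand{\Fm}{{\mathbf m}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\incl}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Galois periods, theta correspondence and Fourier analysis}
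\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C.~Zhang's theorem comparing the Galois periods of a representation of a $p$-adic symplectic group with those of its first theta lift to an even orthogonal group. The original proof rests on the Kudla--Rallis theory of degenerate principal series. We replace that theory by an application of the Hausdorff--Young inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Galois period is a linear form on a representation of a reductive group over a quadratic extension that is invariant under the points over the base field. A conjecture of Prasad \cite{pra} predicts how many such forms there are. Lu \cite{lu} used the theta correspondence to carry this question from symplectic to orthogonal groups, and Zhang \cite{zh} recently proved a general comparison theorem. Both authors rely on the composition series of the Siegel degenerate principal series, determined by Kudla and Rallis \cite{kr}. We show that only the points $s=\pm\frac12$ matter, and that at these points elementary Fourier analysis gives all that is needed.

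\subsection{Main results}
Let $E/F$ be a quadratic extension of non-archimedean local fields of characteristic $0$. Choose $\tau\in E^\times$ of trace zero and a non-trivial additive character $\psi_F$ of $F$, and put $\psi_\tau(x)=\psi_F(\tr_{E/F}(\tau x))$. Let $V_F$ be a quadratic $F$-space of dimension $2m$ and $W_F$ a symplectic $F$-space of dimension $2n$, with base changes $V$ and $W$ to $E$.

For an irreducible representation $\pi$ of $\Sp(W)$, the big theta lift to $\O(V)$ is
$$\Theta(\pi)=(\omega_{V,W,\psi_\tau}\otimes\pi^\vee)_{\Sp(W)}.$$
It is called the \emph{first occurrence} if it is non-zero and the lifts of $\pi$ to all smaller spaces in the Witt tower of $V$ vanish. For supercuspidal $\pi$, the two theorems of Zhang that we reprove read as follows.

\begin{thm}[Theorem \ref{thm mult}]
Let $\pi$ be supercuspidal, let $m>n$, and suppose that $\Theta(\pi)$ is the first occurrence. Then
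$$\dim\Hom_{\Sp(W_F)}(\pi,\BC)=\dim\Hom_{\O(V_F)}(\Theta(\pi),\BC).$$
\end{thm}

\begin{thm}[Theorem \ref{thm transfer}]
Under the same hypotheses, the transfer map $T_{W_F}$ given by the base change doubling zeta integral is an isomorphism.
\end{thm}

Theorems \ref{thm mult} and \ref{thm transfer} also contain the tempered and square-integrable cases, in the full generality of \cite[Theorems 6.1 and 7.9]{zh}. The proof shows in addition that for supercuspidal $\pi$ both multiplicities vanish unless $m=n+1$.

\subsection{The method}
The starting point is that of Lu and Zhang. Periods of $\pi^\vee$ correspond to $\Sp(W)$-maps $I(s)\to\pi$, where $I(s)$ is a degenerate principal series of $\Sp_{4n}(F)$. Periods of $\Theta(\pi)$ correspond to $\Sp(W)$-maps $R(V_F)\to\pi$, where $R(V_F)$ is a submodule of $I(s_0)$ and $s_0=m-n-\frac12$. The difficulty is to pass between the submodule and the whole space. For this, \cite{zh} quotes the composition series of $I(\pm s_0)$ for every $m$, and the dichotomy coming from the conservation relation \cite{sz}. We use two observations instead.

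\subsubsection{}
For tempered $\pi$, every $I(s)$ with $s>-\frac12$ detects the same periods. So we may look for them at $s=\frac12$, whatever $m$ is. The quadratic spaces that arise there all fall into one Witt tower over $E$, so dichotomy is not needed.

\subsubsection{}
On the open cell, which is a space of symmetric matrices, the sections of $I(\frac12)$ lie in $L^p$ for some $p<2$. Those of $I(-\frac12)$ lie in $L^r$ for $r>2$ arbitrarily close to $2$. By the Hausdorff--Young inequality, the singular matrices then contribute nothing to the pairing of their Fourier transforms. Hence a submodule of $I(\pm\frac12)$ is determined by the finite set of non-degenerate quadratic forms on which its Fourier transform lives. Inclusions between submodules become questions about embedding one quadratic space in another. No intertwining integrals or Jacquet modules of $I(s)$ are computed.

\subsection{A few remarks}

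\subsubsection{}
Beyond the basic formalism of smooth representations and Weil representations, the proof of Theorem \ref{thm mult} quotes two results of representation theory: Rallis's theorem on coinvariants and Casselman's criterion. Both are also used in \cite{zh}. They are stated in Section \ref{sec doubling}.

\subsubsection{}
The two lemmas of Section \ref{sec doubling} are essentially in \cite{lu,zh}, as is the plan of bounding a multiplicity between $I(\frac12)$ and $I(-\frac12)$. Lu treats split $V_F$ with $m=n+1$ in \cite[Theorem 1.2(i)]{lu}. For the split tower he also obtains the vanishing statement above, from the conservation relation.

The statement of Proposition \ref{prop structure} is a special case of the results of \cite{kr}, where constituents are also separated by their Fourier coefficients. What we contribute is its proof and the reduction to it. Lemma \ref{lem orth} adapts an argument of Agranovsky and Narayanan \cite{an}, of which Li and Liu gave non-archimedean versions in \cite[Appendix A]{ll}. The Hermitian form in Lemma \ref{lem selfdual} is the averaging construction of J.-S.~Li \cite{li}.

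\subsubsection{}
The adjoint relation and the relative character relation of \cite{zh} have short proofs that do not depend on the two theorems above, and we do not revisit them. Nor do we consider lifts from $\O(V)$ to $\Sp(W)$.

\subsection{Structure of this paper}
Section \ref{sec doubling} expresses both spaces of periods in terms of $I(s)$. Section \ref{sec deg} contains the Fourier analysis. The multiplicities are compared in Section \ref{sec mult}, and the transfer map is treated in Section \ref{sec transfer}.

\subsection{Notation and convention}
We assume $n\geq1$, the case $n=0$ being trivial, and write
$$N=2n,\qquad G=\Sp(W),\qquad G_0=\Sp(W_F),\qquad X=G_0\bs G.$$
Let $\CO_F$ be the ring of integers of $F$ and $q$ the order of its residue field. Absolute values are normalized, and $\|\cdot\|$ is the maximum norm on matrices. Representations are smooth, and $\pi$ is always an irreducible representation of $G$. We write $A^\dagger$ for the complex conjugate of the contragredient $A^\vee$.

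The discriminant of a quadratic space of even dimension $\ell$ is $(-1)^{\ell/2}$ times its determinant, modulo squares. Let $d$ be the discriminant of $V_F$, and let $\chi=(\cdot,d)_F$ be the associated quadratic character. For even $\ell$, let $\CQ_\ell$ be the set of isometry classes of quadratic $F$-spaces of dimension $\ell$ and discriminant $d$. It has at most two elements.

\section{Base change doubling}\label{sec doubling}

\subsection{The doubled space}
Let $\FW$ be $W$ regarded as an $F$-space, with the symplectic form $\tr_{E/F}(\tau\pair{\cdot,\cdot}_W)$. Then $G\subset\FG:=\Sp(\FW)$. Since $\tr_{E/F}(\tau z)=0$ exactly when $z\in F$, the subspace $L_0=\tau W_F$ is a Lagrangian of $\FW$.

Let $\FP\subset\FG$ be the stabilizer of $L_0$, and put $\nu(y)=\det_F(y|_{L_0})$ for $y\in\FP$. The modulus character of $\FP$ is $|\nu|^{2n+1}$. We have $G\cap\FP=G_0$, and $\nu$ is trivial on $G_0$. For real $s$, let $I(s)$ be the space of smooth functions on $\FG$ such that
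$$\Phi(yg)=\chi(\nu(y))\,|\nu(y)|^{s+n+\frac12}\,\Phi(g),\qquad y\in\FP.$$

Identify $\FG$ with $\Sp_{2N}(F)$ so that $\FP$ is block upper triangular, and let $S$ be the space of symmetric $N\times N$ matrices over $F$. For $a\in\GL_N(F)$ and $b,T\in S$, put
$$\Fm(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad
\Fn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
and $e(b,T)=\psi_F(\frac12\tr\,bT)$.

\subsection{The seesaw identity}
For $U\in\CQ_\ell$, let $\omega_U$ be the Weil representation of $\O(U)\times\FG$ attached to $\psi_F$, in the Schr\"odinger model $C_c^\infty(U^N)$ defined by $L_0$. It preserves the $L^2$ inner product, and $\O(U)$ acts by linear substitutions. Write $Q(x)\in S$ for the Gram matrix of $x=(x_1,\dots,x_N)\in U^N$. By the standard formulas for $\omega_U$, the function $\Phi_\phi(g)=(\omega_U(g)\phi)(0)$ lies in $I(\frac{\ell-N-1}{2})$, and
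\begin{equation}\label{equ cell}
\Phi_\phi(w\Fn(b))=\gamma\int_{U^N}\phi(x)\,e(b,Q(x))\,dx
\end{equation}
for a constant $\gamma\neq0$. Let $R(U)$ be the $\FG$-module of all $\Phi_\phi$.

\emph{Rallis's theorem} (\cite[Theorem II.1.1]{ral}, \cite[Ch.~3, IV.7]{mvw}) says that $\phi\mapsto\Phi_\phi$ identifies the space of $\O(U)$-coinvariants of $\omega_U$ with $R(U)$.

\begin{lem}\label{lem seesaw}
\begin{enumerate}
\item $\Hom_{\O(V_F)}(\Theta(\pi),\BC)\cong\Hom_G(R(V_F),\pi)$.
\item If $\Theta(\pi)$ is the first occurrence, then $\Hom_G(R(U),\pi)=0$ for all $U\in\CQ_\ell$ with $\ell<2m$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U_E=U\otimes_FE$. The representations $\omega_U$ and $\omega_{U_E,W,\psi_\tau}$ are built on the same Heisenberg representation, that of $U\otimes_F\FW=U_E\otimes_EW$. They agree on $G$, which has no non-trivial characters. They also agree on $\O(U)$, which acts linearly in the model given by a polarization of $W$. So for $U=V_F$, Rallis's theorem identifies both sides of (1) with $\Hom_{\O(U)\times G}(\omega_U\otimes\pi^\vee,\BC)$.

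For (2), the space $U\oplus(-V_F)$ has even dimension and trivial discriminant. Its anisotropic kernel is therefore zero or the norm form of the quaternion division algebra, and $E$ splits this algebra. Thus $U_E$ is a smaller space in the Witt tower of $V$, so $\Hom_G(\omega_U,\pi)=0$. Finally, $R(U)$ is a quotient of $\omega_U$.
\end{proof}

\subsection{The open orbit}
\emph{Casselman's criterion} \cite[III.1.1 and III.2.2]{wal} gives the following. Let $P$ be a proper parabolic subgroup of $G$, and let $z$ be a central element of a Levi factor that strictly contracts the unipotent radical. Then the eigenvalues of $z$ on the normalized Jacquet module along $P$ have absolute value $\leq1$ for a tempered representation, and $<1$ for a square-integrable one.

\begin{lem}\label{lem open}
The space $X$ is open in $\FP\bs\FG$, so that $C_c^\infty(X)\subset I(s)$. Suppose that $\pi$ is tempered and $s>-\frac12$, or that $\pi$ is square-integrable and $s\geq-\frac12$. Then restriction gives an isomorphism
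$$\Hom_G(I(s),\pi)\cong\Hom_G(C_c^\infty(X),\pi)=\Hom_{G_0}(\pi^\vee,\BC).$$
\end{lem}

\begin{proof}
Let $L$ be a Lagrangian of $\FW$. The form $\pair{\cdot,\cdot}_W$ is $F$-valued on $L$, and its radical there is the $E$-subspace $Y=L\cap\tau L$. Put $k=\dim_EY$. Then $W$ has a symplectic basis $e_j,f_j$ such that
$$Y=Ee_1+\dots+Ee_k,\qquad L=Y+\sum_{j>k}(Fe_j+Ff_j).$$
So the $G$-orbits on $\FP\bs\FG$ are indexed by $k$, and $k=0$ gives the open orbit $X$.

It follows that $I(s)/C_c^\infty(X)$ has a finite filtration with quotients $J_k$, $1\leq k\leq n$. Here $J_k$ is compactly induced, without normalization, from the character $\chi(\det_L)|\det_L|^{s+n+1/2}$ of the stabilizer of $L$ in $G$. It suffices to prove that $\Ext_G^i(J_k,\pi)=0$ for all $i\geq0$.

The stabilizer of $L$ lies in the parabolic subgroup $P$ fixing $Y$. It contains the unipotent radical of $P$, because $Y\subset L\subset Y^\perp$. Hence $J_k=\Ind_P^G\rho$, with normalized induction, for a representation $\rho$ of the Levi factor $M$. By duality and Frobenius reciprocity,
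$$\Ext^i_G(J_k,\pi)=\Ext^i_G(\pi^\vee,\Ind_P^G\rho^\vee)=\Ext^i_M(r_P(\pi^\vee),\rho^\vee),$$
where $r_P$ is the normalized Jacquet functor.

Let $\varpi$ be a uniformizer of $E$. Let $z\in G$ multiply $e_1,\dots,e_k$ by $\varpi$ and $f_1,\dots,f_k$ by $\varpi^{-1}$, and fix the other basis vectors. This element is central in $M$ and preserves $L$. Since $\delta_P(z)=|\varpi|_E^{k(2n-k+1)}$, it acts on $\rho^\vee$ by a scalar $c$ with
$$|c|=|\varpi|_E^{-k(s+n+1/2)+k(2n-k+1)/2}=|\varpi|_E^{-k(s+k/2)}.$$
Thus $|c|\geq1$, with strict inequality if $s>-\frac12$. By Casselman's criterion, $z-c$ is invertible on $r_P(\pi^\vee)$. It is zero on $\rho^\vee$, so the $\Ext$ groups vanish.
\end{proof}

\section{Degenerate principal series}\label{sec deg}

Put $I^\pm=I(\pm\frac12)$. In this section, submodules are $\FG$-submodules. We regard a section $\Phi$ as the function $\Phi(b)=\Phi(w\Fn(b))$ on $S$. Then $\Fn(b)$ acts by translation. The absolutely convergent integral
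$$\pair{\Phi,D}=\int_S\Phi(b)\overline{D(b)}\,db,\qquad\Phi\in I^+,\ D\in I^-,$$
is the standard $\FG$-invariant pairing, and it identifies $I^\mp$ with $(I^\pm)^\dagger$. By admissibility, $A^{\perp\perp}=A$ for every submodule $A$ of $I^\pm$.

Let $\wh\Phi(T)=\int_S\Phi(b)\overline{e(b,T)}\,db$ be the Fourier transform, taken as a distribution, with $db$ self-dual. Up to a scalar, $\Fm(a)$ acts on $\wh\Phi$ by the substitution $T\mapsto{}^taTa$. By an \emph{orbit} we mean an orbit of invertible matrices under these substitutions, that is, an isometry class of quadratic spaces of dimension $N$.

If $T,Z\in S$ with $T$ invertible and $\|T^{-1}Z\|<|4|$, the binomial series gives
\begin{equation}\label{equ sqrt}
T+Z={}^tuTu,\qquad u=(1+T^{-1}Z)^{1/2}.
\end{equation}
Hence open subgroups of $\GL_N(F)$ have open orbits on the invertible matrices. As $\Phi$ is a smooth vector, $\wh\Phi$ is a locally constant function on each orbit.

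\subsection{Integrability of sections}
Set $p=\frac{2n+1}{n+1}<2$. Its conjugate exponent is $p'=2+\frac1n$.

\begin{lem}\label{lem Lp}
\begin{enumerate}
\item For $0\leq t<1$, the function $|\det|^{-t}$ is locally integrable on $S$.
\item Every $\Phi\in I^+$ lies in $L^p(S)$, and its restriction to $G$ lies in $L^p(X)$.
\item Every $D\in I^-$ lies in $L^r(S)$ for $2<r\leq p'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By homogeneity we need only integrate over integral matrices. Write $\det b=b_{NN}\det b'+c$, where $b'$ is the upper left block of size $N-1$ and $c$ does not involve $b_{NN}$. The integral over $b_{NN}\in\CO_F$ is at most $|\det b'|^{-t}\int_{\CO_F}|x|^{-t}dx$. Now use induction on $N$.

(2) The function $|\Phi|^p$ transforms by the modulus character of $\FP$. It is therefore a continuous density on the compact space $\FP\bs\FG$, and has finite integral over the open subsets $S$ and $X$.

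(3) Let $\Delta(g)$ be the determinant of the lower left block of $g$. Then $\Delta(yg)=\nu(y)^{-1}\Delta(g)$ for $y\in\FP$, and $\Delta(w\Fn(b))=1$. Put $t=2n+1-rn\in[0,1)$. Then $|D|^r|\Delta|^{-t}$ is a density, with total integral $\int_S|D(b)|^rdb$. The space $\FP\bs\FG$ is covered by the standard charts $b\mapsto\FP w\Fn(b)w_J$, where $w_J$ rotates the coordinate hyperbolic planes indexed by $J\subset\{1,\dots,N\}$. In such a chart, $\Delta$ is up to sign the principal minor of $b$ indexed by $J$. So the density is locally integrable by (1), and hence integrable.
\end{proof}

\subsection{Submodules and Fourier supports}
The next lemma is the key step.

\begin{lem}\label{lem orth}
Let $\Phi\in I^+$ and $D\in I^-$. If on each orbit one of $\wh\Phi$ and $\wh D$ vanishes identically, then $\pair{\Phi,D}=0$.
\end{lem}

\begin{proof}
Since $\Phi$ is invariant under translation by a lattice, $\wh\Phi$ is supported in a compact set $K$. By Lemma \ref{lem Lp}(2) and the Hausdorff--Young inequality, $\wh\Phi\in L^{p'}(S)$. Put $\eta=\frac12-\frac1{p'}>0$.

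Let $S_k=\{b\in S:\|b\|\leq q^k\}$ and $D_k=D\cdot1_{S_k}$. H\"older's inequality and Lemma \ref{lem Lp}(3), with $r$ close enough to $2$, give
$$\|D_k\|_2\leq\|D\|_r\,\vol(S_k)^{\frac12-\frac1r}\ll q^{k\eta/4}.$$

The value $\wh{D_k}(T)$ is the average of $\wh D$ over $T+S_k^\perp$, where the dual lattice $S_k^\perp$ has radius $\ll q^{-k}$. For invertible $T\in K$ we have $\|T^{-1}\|\ll|\det T|^{-1}$. So by \eqref{equ sqrt} there is a constant $c$ such that $T+S_k^\perp$ lies in the orbit of $T$ whenever $T\in K$ and $|\det T|\geq cq^{-k}$. For such $T$, the hypothesis gives $\wh\Phi(T)=0$ or $\wh{D_k}(T)=0$. The product therefore vanishes outside
$$K_k=\{T\in K:|\det T|<cq^{-k}\}.$$
Lemma \ref{lem Lp}(1) with $t=\frac12$ gives $\vol(K_k)\ll q^{-k/2}$. By the formulas of Parseval and Plancherel and H\"older's inequality,
$$\Big|\int_S\Phi\,\overline{D_k}\Big|=\Big|\int_{K_k}\wh\Phi\,\overline{\wh{D_k}}\Big|
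\leq\|\wh\Phi\|_{p'}\,\|D_k\|_2\,\vol(K_k)^\eta\ll q^{-k\eta/4}.$$
As $k\to\infty$, the left side tends to $|\pair{\Phi,D}|$.
\end{proof}

For a submodule $A$ of $I^\pm$, let $\Sigma(A)$ be the set of orbits on which $\wh\Phi$ is not identically zero for some $\Phi\in A$.

\begin{prop}\label{prop support}
Let $A$ be a submodule of $I^\pm$.
\begin{enumerate}
\item The sets $\Sigma(A)$ and $\Sigma(A^\perp)$ are disjoint.
\item $A$ contains every $\Phi\in I^\pm$ such that $\wh\Phi$ vanishes on all orbits not in $\Sigma(A)$.
\end{enumerate}
In particular, for submodules of the same $I^\pm$, we have $A_1\subset A_2$ if and only if $\Sigma(A_1)\subset\Sigma(A_2)$.
\end{prop}

\begin{proof}
(1) Let $T$ lie in an orbit from $\Sigma(A)$, and let $D\in A^\perp$. Applying a suitable $\Fm(a)$, we find $\Phi\in A$ with $\wh\Phi(T)\neq0$. Choose a compact open neighborhood $K$ of $T$ on which $\wh\Phi$ and $\wh D$ are constant. The convolution of $\Phi$ with the inverse Fourier transform of $1_K$ is a finite linear combination of translates of $\Phi$, so it lies in $A$. Its Fourier transform is $\wh\Phi(T)1_K$. Pairing it with $D$ gives $\wh D(T)=0$.

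(2) By (1) and Lemma \ref{lem orth}, such a $\Phi$ is orthogonal to $A^\perp$. Hence $\Phi\in A^{\perp\perp}=A$.
\end{proof}

\subsection{The modules $R(U)$}
Let $U\in\CQ_N$ or $U\in\CQ_{N+2}$, so that $R(U)$ lies in $I^-$ or $I^+$ respectively. By \eqref{equ cell},
\begin{equation}\label{equ push}
\wh{\Phi_\phi}=\gamma\cdot Q_*(\phi\,dx).
\end{equation}
Thus $\Sigma(R(U))$ consists of the quadratic spaces of dimension $N$ that embed in $U$. More precisely, if $\phi\geq0$ is non-zero and supported in $Q^{-1}(O)$ for an orbit $O$, then $\wh{\Phi_\phi}$ is non-zero and supported in $O$.

\begin{lem}\label{lem selfdual}
Let $A$ be a submodule of $R(U)$, and let $\Omega\subset U^N$ be the union of the sets $Q^{-1}(O)$ for $O\in\Sigma(A)$. Suppose that for each $x\in\Omega$, the orthogonal complement of $x_1,\dots,x_N$ in $U$ has no non-zero isotropic vector. Then $A\cong A^\dagger$.
\end{lem}

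\begin{proof}
For $x\in\Omega$, the function
$$\mu_x(v)=\max\big(|(v,v)|^{1/2},|(v,x_1)|,\dots,|(v,x_N)|\big)$$
on $U$ is homogeneous of degree one and positive for $v\neq0$. It is therefore comparable to a fixed norm, uniformly for $x$ in a compact subset of $\Omega$. Since $\mu_{hx}(hv)=\mu_x(v)$ for $h\in\O(U)$, the group $\O(U)$ acts properly on $\Omega$.

Let $\omega^0$ be the $\FG$-submodule of $\omega_U$ generated by $C_c^\infty(\Omega)$. By \eqref{equ push} and Proposition \ref{prop support}, its image in $R(U)$ is $A$. Define
$$[\phi,\phi']=\int_{\O(U)}(\omega_U(h)\phi,\phi')_{L^2}\,dh,\qquad\phi\in\omega^0,\ \phi'\in\omega_U.$$
The integrand has compact support. For $\phi\in C_c^\infty(\Omega)$ this follows from properness, because only the values of $\phi'$ on the closed set $Q^{-1}(Q(\mathrm{supp}\,\phi))\subset\Omega$ matter. It then follows for all $\phi\in\omega^0$, because $\FG$ acts unitarily and commutes with $\O(U)$.

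The pairing is $\FG$-invariant, and it is $\O(U)$-invariant in $\phi'$. By Rallis's theorem it depends on $\phi'$ only through $\Phi_{\phi'}$. It is Hermitian on $\omega^0\times\omega^0$, so it descends to an invariant Hermitian form on $A$.

Suppose that the radical $A_0$ of this form is non-zero. By Proposition \ref{prop support}, there is an orbit $O\in\Sigma(A_0)$, and $A_0$ contains $\Phi_\phi$ for all $\phi\in C_c^\infty(Q^{-1}(O))$. But $[\phi,\phi]>0$ if such a $\phi$ is non-zero and non-negative, which is a contradiction. So the form is non-degenerate, and $A\cong A^\dagger$ by admissibility.
\end{proof}

\begin{prop}\label{prop structure}
Let $U\in\CQ_{N+2}$. There is a submodule $B\subset R(U)\subset I^+$ such that
\begin{enumerate}
\item $I^+/B$ is a direct sum of irreducible modules $R(U')$ with $U'\in\CQ_N$;
\item $B$ is a quotient of $I^-$.
\end{enumerate}
\end{prop}

\begin{proof}
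For $U'\in\CQ_N$, the set $\Sigma(R(U'))$ consists of the single orbit $U'$. So $R(U')$ is irreducible by Proposition \ref{prop support}. Lemma \ref{lem selfdual} applies to it, the complements being zero, and gives $R(U')\cong R(U')^\dagger$. Put
$$C=\sum_{U'\in\CQ_N}R(U')\subset I^-,\qquad B=C^\perp\subset I^+.$$
Then $I^+/B\cong C^\dagger\cong C$, which proves (1).

By Proposition \ref{prop support}(1), a quadratic space $T\in\Sigma(B)$ has discriminant $d'\neq d$. There are two binary spaces of discriminant $dd'$, and both are anisotropic. Their sums with $T$ are distinct elements of $\CQ_{N+2}$ by Witt cancellation, so one of them is $U$. Thus $T$ embeds in $U$, always with anisotropic complement. Proposition \ref{prop support} now gives $B\subset R(U)$, and Lemma \ref{lem selfdual} gives $B\cong B^\dagger$. Dualizing the inclusion $B\subset I^+$ yields a surjection $I^-\to B^\dagger\cong B$.
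\end{proof}

\section{Multiplicities}\label{sec mult}

Write $m_{W_F}(\pi)=\dim\Hom_{G_0}(\pi,\BC)$ and $m_{V_F}(\sigma)=\dim\Hom_{\O(V_F)}(\sigma,\BC)$. If $\pi$ is unitary, complex conjugation shows that $m_{W_F}(\pi)=m_{W_F}(\pi^\vee)$.

\begin{thm}\label{thm mult}
Let $m>n$, and suppose that $\Theta(\pi)$ is the first occurrence.
\begin{enumerate}
\item For tempered $\pi$, we have $m_{W_F}(\pi^\vee)\leq m_{V_F}(\Theta(\pi))$.
\item Equality holds if $\pi$ is square-integrable and $m=n+1$.
\item Equality holds if $\pi$ is supercuspidal.
\end{enumerate}
Moreover, $m_{W_F}(\pi^\vee)=0$ if $\pi$ is tempered and $m\geq n+2$.
\end{thm}

\begin{proof}
In all cases $\pi$ is tempered. Choose $U\in\CQ_{N+2}$, taking $U=V_F$ if $m=n+1$, and let $B$ be as in Proposition \ref{prop structure}. The modules $I^+/R(U)$ and $R(U)/B$ are subquotients of $I^+/B$, so they are direct sums of modules $R(U')$ with $U'\in\CQ_N$. Since $N<2m$, Lemma \ref{lem seesaw}(2) shows that they have no non-zero $G$-map to $\pi$. With Lemma \ref{lem open} and the surjection $I^-\to B$, we obtain
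\begin{equation}\label{equ chain}
\begin{aligned}
\Hom_{G_0}(\pi^\vee,\BC)\cong\Hom_G(I^+,\pi)&\incl\Hom_G(R(U),\pi)\\
&\incl\Hom_G(B,\pi)\incl\Hom_G(I^-,\pi).
\end{aligned}
\end{equation}

Suppose that $m=n+1$. By Lemma \ref{lem seesaw}(1), the space $\Hom_G(R(U),\pi)$ has dimension $m_{V_F}(\Theta(\pi))$. This proves (1). If $\pi$ is square-integrable, Lemma \ref{lem open} shows that the last space in \eqref{equ chain} is isomorphic to the first. This proves (2), and also (3) for $m=n+1$.

Suppose that $m\geq n+2$. Then $\Hom_G(R(U),\pi)=0$ by Lemma \ref{lem seesaw}(2). So $m_{W_F}(\pi^\vee)=0$, and (1) holds. If $\pi$ is supercuspidal, it is an injective $G$-module, since $G$ has finite center. Every $G$-map $R(V_F)\to\pi$ then extends to $I(m-n-\frac12)$, and is therefore zero by Lemma \ref{lem open}. Hence $m_{V_F}(\Theta(\pi))=0$ as well, which completes the proof of (3).
\end{proof}

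\section{Transfer of local periods}\label{sec transfer}

Let $\pi$ be tempered. We use two general facts about $p$-adic symmetric spaces, as does \cite{zh}.
\begin{itemize}
\item The space $\Hom_{G_0}(\pi^\vee,\BC)$ is finite dimensional \cite{del}.
\item For $\alpha\in\Hom_{G_0}(\pi^\vee,\BC)$ and $v\in\pi^\vee$, the function $g\mapsto\alpha(\pi^\vee(g)v)$ lies in $L^r(X)$ for every $r>2$ \cite{dh,tak}.
\end{itemize}
For $\phi\in\omega_{V_F}$, let $\theta(\phi,v)$ be the image of $\phi\otimes v$ in $\Theta(\pi)$. The transfer of $\alpha$ is defined by
\begin{equation}\label{equ transfer}
T_{W_F}(\alpha)(\theta(\phi,v))=\int_X\Phi_\phi(g)\,\alpha(\pi^\vee(g)v)\,dg.
\end{equation}
This is the map of \cite[Section 7]{zh}, up to a non-zero scalar. Indeed, $\phi\mapsto\Phi_\phi(1)$ spans the functionals fixed by the Lagrangian $V_F\otimes\tau W_F$ of the Heisenberg group. In the model given by a Lagrangian $Y_F$ of $W_F$, such a functional is integration over $V_F\otimes\tau Y_F$, which is the one used there.

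\begin{thm}\label{thm transfer}
Let $\pi$ be tempered, let $m>n$, and suppose that $\Theta(\pi)$ is the first occurrence. Then \eqref{equ transfer} converges absolutely and defines an injection
$$T_{W_F}:\Hom_{G_0}(\pi^\vee,\BC)\longrightarrow\Hom_{\O(V_F)}(\Theta(\pi),\BC).$$
It is an isomorphism if $\pi$ is square-integrable and $m=n+1$, or if $\pi$ is supercuspidal.
\end{thm}

\begin{proof}
If $m\geq n+2$, Theorem \ref{thm mult} shows that the source is zero, and that the target is zero for supercuspidal $\pi$.

Let $m=n+1$. By Lemma \ref{lem Lp}(2) and H\"older's inequality with exponents $p$ and $p'>2$, the integral $\int_X\Phi(g)\alpha(\pi^\vee(g)v)\,dg$ converges absolutely for all $\Phi\in I^+$. It defines a $G$-map $I^+\to\pi$ whose restriction to $C_c^\infty(X)$ corresponds to $\alpha$. Thus, under Lemma \ref{lem seesaw}(1), the map $T_{W_F}$ is the first line of \eqref{equ chain}, and it is injective. If $\pi$ is square-integrable, its source and target have the same finite dimension by Theorem \ref{thm mult}(2), so it is an isomorphism.
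\end{proof}

\end{document}
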